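\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vi}{\mathfrak{vi}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\val}{val}

\title[The boundary of the Milnor fibre and the double points]{The boundary of the Milnor fibre determines the double point geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Pint\'er constructed the boundary $\partial F$ of the Milnor fibre of the image of a finitely determined germ $\Phi:(\C^2,0)\to(\C^3,0)$ from the double point curve, the pairing of its branches and the vertical indices. We extend the construction to every surface germ in $\C^3$ of transversal type $A_1$, with a closed formula for the gluing, and we show that $\pi_1(\partial F)$ determines the resulting minimal plumbing graph. We then prove the converse of their theorem: $\pi_1(\partial F)$ recognizes the images of finitely determined germs among these surfaces, and it is a complete invariant of their double point data. It does not determine the topological type of $\Phi$.
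\end{abstract}

\maketitle

\section{Introduction}

The link of a normal surface singularity is the plumbed 3--manifold of any good resolution graph, and nothing is lost in passing from the graph to the manifold. By Mumford \cite{Mu} the fundamental group of the link detects smoothness, and by Neumann \cite{Ne} the oriented link determines the minimal good resolution graph. For an isolated hypersurface singularity these are also statements about the boundary $\partial F$ of the Milnor fibre.

If $(X,0)\subset(\C^3,0)$ is singular along a curve, then $\partial F$ is still a plumbed manifold \cite{MP,NSz,dBM}. It is glued from a part of the link of the normalization and from pieces which fibre over the link of the singular curve \cite{Si}, and \cite{NSz} contains an algorithm for its graph. However, Neumann's theorem has no analogue in this generality: very different germs can have the same $\partial F$, see \ref{ss:hyp}.

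N\'emethi and Pint\'er \cite{NP} treated the case when $X$ is the image of a finitely determined germ $\Phi:(\C^2,0)\to(\C^3,0)$. Their main theorem builds a plumbing graph $\hG$ of $\partial F$ from the embedded resolution graph $\Gamma$ of the double point curve $D\subset\C^2$, the pairing $\sigma$ of the branches of $D$, and one integer $\vi_j$, the vertical index, for each branch of the singular locus. These integers are computed with the help of an auxiliary germ. Pint\'er and Terpai \cite{PT} proved that they are topological invariants of $\Phi$, and that their sum is
\[
\textstyle\sum_j\vi_j=-\sum_{i\neq k}D_i\cdot D_k-C(\Phi)+3T(\Phi),
\]
where $C$ and $T$ count the cross--caps and the triple values of a stabilization. The construction was used in \cite{GP} to compute the signature of $F$. All these results lead from the germ to the manifold.

In this article we go in the opposite direction. We work with all surface germs in $\C^3$ of transversal type $A_1$; they may be reducible, and their normalization may be singular. First we extend the theorem of \cite{NP} to this class (Theorem \ref{th:graph}). The new Euler numbers turn out to be vanishing orders of the Hessian of the equation along the singular curve. This gives a closed formula for each vertical index in terms of $\Phi$ alone (Corollary \ref{cor:vi}). Then we show that, for the minimal resolution, the graph $\hG$ is determined by the group $\pi_1(\partial F)$ (Theorem \ref{th:unique}).

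The main result is Theorem \ref{th:main}. For finitely determined germs it says the following. {\it Let $X$ be the image of a finitely determined germ, and let $X'$ be any surface germ in $\C^3$ of transversal type $A_1$. Then $\pi_1(\partial F)\cong\pi_1(\partial F')$ if and only if $X'$ is also the image of a finitely determined germ, with the same embedded topological type of $D$, the same pairing and the same vertical indices.}

Thus the input of the theorem of \cite{NP} is exactly the information carried by $\partial F$. It is strictly less than the topological type of $\Phi$: we give infinitely many pairs of finitely determined germs with the same $\partial F$ and with different corank, multiplicity, $C$, $T$ and $\chi(F)$. One case is left undecided. If the normalization is singular, our results show that $\pi_1(\partial F)$ allows only finitely many double point data, but we do not know whether it can allow more than one.

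Section 2 fixes the notation. Section 3 constructs $\hG$, and Section 4 contains the formulas for the gluing numbers. In Section 5 we recover $\hG$ from $\pi_1(\partial F)$, and in Section 6 the double point data from $\hG$. The last section consists of examples.

\section{Preliminaries}

\subsection{} Let $f:(\C^3,0)\to(\C,0)$ be reduced and $X=f^{-1}(0)$. We say that $X$ has \emph{transversal type $A_1$} if its singular locus $\Sigma$ is a curve, and at each point of $\Sigma\setminus\{0\}$ it consists of two smooth transversal sheets. We assume this throughout. The Milnor fibre is $F=f^{-1}(\delta)\cap B^6_\epsilon$, where $0<\delta\ll\epsilon\ll1$.

The normalization $\bar X$ is a disjoint union of normal germs, one for each irreducible component of $X$. Let $D\subset\bar X$ be the reduced preimage of $\Sigma$, with branches $D_1,\dots,D_l$. Every component of $\bar X$ contains one of them, since two components of $X$ always meet along a curve. Exchanging the two preimages of a point of $\Sigma\setminus\{0\}$ defines an involution $\iota$, which maps $D_i$ to $D_{\sigma(i)}$. The branches $\Sigma_j$ of $\Sigma$ are indexed by the sets $j=\{i,\sigma(i)\}$. We call $j$ \emph{twisted} if $i=\sigma(i)$.

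By the Mather--Gaffney criterion \cite[Theorem 4.5]{MN}, the germs $X$ with $\bar X=(\C^2,0)$ are exactly the images of the finitely determined germs $\Phi$ which are not immersions. Immersions will be excluded from now on.

\subsection{The resolution of $(\bar X,D)$}\label{ss:res}
Let $\pi:\tX\to\bar X$ be a resolution, with reduced exceptional curve $E=\bigcup_vE_v$ non--empty over each component, such that $E\cup\tD$ has normal crossings. Here $\tD$ is the strict transform of $D$; it is a disjoint union of discs $\tD_i$, and $\tD_i$ meets a single curve $E_{v(i)}$. The curves $E_v$ may cross themselves. We write $\Psi:\tX\to\C^3$ for the induced map.

Let $\Gamma$ be the dual graph, with one arrowhead for each $\tD_i$. A vertex $v$ carries the genus $g_v$ of the normalization of $E_v$ and the Euler number $e_v$ of its normal bundle. It is \emph{rational} if $g_v=0$. Its valency $\val_v$ counts the arrowheads, and it counts loops twice. The resolution is \emph{minimal} if every rational vertex with $\val_v\leq2$ and $e_v=-1$ is the only vertex of its component of $\Gamma$. There is a unique minimal one.

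The intersection form of $E$ is negative definite. Hence, if a rational cycle $Z$ on a component of $\Gamma$ satisfies $Z\cdot E_v\leq0$ for all $v$, then either $Z=0$ or all its coefficients are positive.

Let $\omega$ be the pull--back to $\tX$ of the residue form $dx_1\wedge dx_2\wedge dx_3/df$. Off $E$ it has no zeros, and it has simple poles along $\tD$. We define integers $a_v$ by
\[
{\rm div}(\omega)=-\tD-E-A,\qquad A=\textstyle\sum_va_vE_v.
\]
The adjunction formula reads as
\begin{equation}\label{eq:adj}
A\cdot E_v=2-2g_v-\val_v.
\end{equation}
The germ $X$ is \emph{semi--log canonical} exactly when $a_v\leq0$ for all $v$.

\subsection{Plumbing graphs and the manifold $Y$}\label{ss:plumb}
We use the conventions of \cite{Ne}. Edges have signs, and those of $\Gamma$ are positive. The plumbed manifold depends only on the products of the signs along the cycles of the graph. By an \emph{isomorphism} of plumbing graphs we mean one which preserves the genera, the Euler numbers and these products.

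Let $h_v$ be the fibre of the vertex $v$. A rational vertex $v$ of valency two, joined to $v'$ and $v''$ by edges with signs $\varepsilon'$ and $\varepsilon''$, contributes a thickened torus in which
\begin{equation}\label{eq:chain}
e_vh_v+\varepsilon'h_{v'}+\varepsilon''h_{v''}=0.
\end{equation}

Let $Y$ be the quotient of $\{(\zeta,\xi)\in\C^2:|\zeta|=1,\ R^{-1}\leq|\xi|\leq R\}$, $R>1$, by $(\zeta,\xi)\sim(-\zeta,1/\xi)$. This is the orientable interval bundle over the Klein bottle, studied in \cite[\S3]{NP}. On $\partial Y=\{|\xi|=R\}$ let $c$ be the $\zeta$--circle and $-m$ the $\xi$--circle. The signs of $c$ and $m$ can be changed independently by diffeomorphisms of $Y$. Up to isotopy $Y$ has two Seifert fibrations: one over the disc with fibre $c$, and one over the M\"obius band with fibre $m$. The classes $\pm m$ are the only primitive ones which become torsion in $H_1(Y,\Z)$.

A \emph{fork} is a rational vertex of valency three which is adjacent to two rational vertices of valency one and Euler number $-2$. These three vertices contribute a copy of $Y$, and the fibre of the fork is $c$. If the fork has Euler number $e$, and its third edge is positive and leads to a vertex with fibre $h$, then
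\begin{equation}\label{eq:fork}
\pm m=h+(e+1)c,
\end{equation}
because this class is primitive and vanishes in $H_1(Y,\mathbb Q)$.

\section{The boundary of the Milnor fibre}

\subsection{The Hessian along $\Sigma$}\label{ss:hess}
The involution $\iota$ extends to $\tD$. We choose a coordinate $\tau$ on each $\tD_i$ such that $\iota(\tau)=\tau$ if $i\neq\sigma(i)$, and $\iota(\tau)=-\tau$ if $i=\sigma(i)$. We extend it to local coordinates $(\tau,u)$ of $\tX$ with $E=\{\tau=0\}$ and $\tD_i=\{u=0\}$, and we put $w_i(\tau)=\partial_u\Psi(\tau,0)$.

Fix $j=\{i,\sigma(i)\}$. Let $\gamma(\tau)=\Psi(\tau,0)$ be the restriction of $\Psi$ to $\tD_i$, and set
\begin{gather*}
w(\tau)=w_i(\tau),\qquad w^*(\tau)=w_{\sigma(i)}(\iota(\tau)),\\
b(\tau)=(\Hess f)_{\gamma(\tau)}(w,w^*),\qquad \Delta(\tau)=\det(\gamma',w,w^*).
\end{gather*}
For $\tau\neq0$ the tangent planes of the two sheets at $\gamma(\tau)$ are $\langle\gamma',w\rangle$ and $\langle\gamma',w^*\rangle$. So the holomorphic functions $b$ and $\Delta$ do not vanish for $\tau\neq0$. Since $\Psi(E)=0$,
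\begin{equation}\label{eq:w0}
w(0)=w^*(0)=0,\qquad\mbox{hence}\qquad\ord\Delta\geq2.
\end{equation}
In any other coordinates with $\tD_i=\{u=0\}$, the vector $w$ is multiplied by a unit and changed by a holomorphic multiple of $\gamma'$. As $\gamma'$ lies in the kernel of the Hessian, this affects neither $\ord b$ nor $\ord\Delta$. If $j$ is twisted, then $\gamma$ and $b$ are even functions.

\begin{defn}
We set $n_j=\ord b$. We put $\alpha_j=-n_j$ if $j$ is untwisted, and $\alpha_j=-n_j/2$ if $j$ is twisted. The \emph{double point data} of $X$ is the triple $(\Gamma,\sigma,\{\alpha_j\}_j)$ associated with the minimal resolution of $(\bar X,D)$.
\end{defn}

\begin{lemma}\label{lem:local}
Fix a small compact annulus $\{r_0\leq|\tau|\leq r_1\}$, $r_0>0$. Near its image under $\gamma$ there are holomorphic coordinates $(\tau,x,y)$ such that
\[
f=b(\tau)\,xy,\qquad\mbox{and}\qquad(\partial_\tau,\partial_x,\partial_y)=(\gamma',w,w^*)\ \mbox{ along }\ \{x=y=0\}.
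\]
If $j$ is twisted, they live on a double cover, with deck transformation $(\tau,x,y)\mapsto(-\tau,y,x)$.
\end{lemma}

\begin{proof}
Start with the coordinates given by $(\tau,x,y)\mapsto\gamma+xw+yw^*$. The two sheets are graphs $y=\varphi(\tau,x)$ and $x=\psi(\tau,y)$, with $\varphi=O(x^2)$ and $\psi=O(y^2)$. Hence $f=b(\tau)U(x-\psi)(y-\varphi)$, where $U=1$ along $\{x=y=0\}$. Replace $x$ and $y$ by $\sqrt U(x-\psi)$ and $\sqrt U(y-\varphi)$, taking the root which equals $1$ there. In the twisted case each step commutes with the deck transformation.
\end{proof}

\subsection{The plumbing graph of $\partial F$}
Following \cite[\S4]{NP}, we obtain $\hG$ from $\Gamma$ by the next modifications.

(1) If $j$ is untwisted, its two arrowheads are merged into one rational vertex with Euler number $\alpha_j$. One of the two edges of this vertex gets a negative sign.

(2) If $j$ is twisted, its arrowhead becomes a rational vertex with Euler number $\alpha_j$. This vertex is joined to an additional fork with Euler number $-1$.

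The vertices with Euler numbers $\alpha_j$ created here are called \emph{new}. The graph $\hG$ is connected.

\begin{thm}\label{th:graph}
For every $X$ of transversal type $A_1$, the oriented manifold $\partial F$ is the plumbed manifold of $\hG$.
\end{thm}

\begin{proof}
We use the decomposition of \cite{Si}, as in \cite{NP}. For small $\epsilon$ the curve $\{|\gamma(\tau)|=\epsilon\}$ meets each ray of the $\tau$--disc once and transversally. Therefore $\zeta=\tau/|\tau|$ and the functions $x,y$ of Lemma \ref{lem:local} are coordinates on $S^5_\epsilon$ near $\Sigma_j\cap S^5_\epsilon$ (on a double cover, if $j$ is twisted). Write $n=n_j$ and $\rho=|\tau|^{n/2}\sqrt{b/\tau^n}$. As a map to $\C^*$, the function $\rho$ is null--homotopic, and it is even if $j$ is twisted. After multiplying $x$ and $y$ by $\rho$ we have
\[
f=\zeta^nxy\qquad\mbox{on a tube}\qquad U_j=\{|x|,|y|\leq\eta\}\subset S^5_\epsilon.
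\]

Let $\delta\ll\eta$. Outside the open tubes, Ehresmann's theorem identifies $\partial F$ with $X\cap S^5_\epsilon$. The identification preserves the orientation, and we may assume that it preserves $(\zeta,x)$ on the faces $|x|=\eta$ and $(\zeta,y)$ on the faces $|y|=\eta$. Via $\Psi$, this part of $\partial F$ is the plumbed manifold of $\Gamma$ with neighbourhoods of the knots of the arrowheads removed. On the sheet $\{y=0\}$ the quotient $x/u$ equals $\rho$ along $\Sigma$. So, on the $i$--th boundary torus, the $x$--circle is the meridian $M_i$, and the $\zeta$--circle with $x$ constant is the fibre $L_i$ of $v(i)$.

It remains to insert the pieces $\partial F\cap U_j=\{\zeta^nxy=\delta\}$.

{\bf Case 1:} $j$ is untwisted. The piece is a thickened torus with $y=\delta\zeta^{-n}x^{-1}$. In its homology
\begin{equation}\label{eq:gl1}
M_i=-M_{\sigma(i)},\qquad L_i=L_{\sigma(i)}+\alpha_jM_{\sigma(i)}.
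\end{equation}
Thus $\alpha_jM_i+L_i-L_{\sigma(i)}=0$. By (\ref{eq:chain}) this is the gluing given by a vertex with fibre $M_i$ and Euler number $\alpha_j$, whose edge to $v(\sigma(i))$ is negative.

{\bf Case 2:} $j$ is twisted. Put $\xi=(\sqrt{-1}\,\zeta)^{n/2}x/\sqrt\delta$. On $\{\zeta^nxy=\delta\}$ the deck transformation becomes $(\zeta,\xi)\mapsto(-\zeta,1/\xi)$. So the piece is $Y$, and on its boundary
\begin{equation}\label{eq:gl2}
M_i=-m,\qquad L_i=c+\alpha_jm.
\end{equation}
Thus $\alpha_jM_i+L_i-c=0$. By (\ref{eq:chain}), and by (\ref{eq:fork}) with $e=-1$, this is the gluing given by modification (2).
\end{proof}

\section{The vertical index}

\subsection{A determinant formula}
The next identity eliminates $f$ from the definition of $n_j$. It is also the source of the lower bounds on which the converse rests. Its first part is the known invariance of the different under $\iota$, cf. \cite[Chapter 5]{Ko}.

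\begin{prop}\label{pr:det}
One has $a_{v(i)}=a_{v(\sigma(i))}$. If $a_j$ denotes this common value, then
\[
n_j=a_j+1+\ord\Delta.
\]
\end{prop}

\begin{proof}
In the coordinates of Lemma \ref{lem:local} the volume form of $\C^3$ equals $\Delta\,d\tau\wedge dx\wedge dy$ along $\Sigma$. Hence the residue of $\omega$ along $\tD_i$ is $\pm(\Delta/b)\,d\tau$. On the other hand, $\omega$ is a unit times $\tau^{-a_{v(i)}-1}d\tau\wedge du/u$. So $\ord\Delta-n_j=-a_{v(i)}-1$, and the left hand side is symmetric in $i$ and $\sigma(i)$.
\end{proof}

\subsection{Finitely determined germs}\label{ss:fd}
Assume that $X$ is the image of a finitely determined germ $\Phi(s,t)$. The identities (\ref{eq:gl1}) and (\ref{eq:gl2}) are the ones which characterize the Euler numbers in \cite[\S4.7]{NP}, so our $\alpha_j$ agree with those. Let $m_i$ be the multiplicity of $E_{v(i)}$ in the total transform of $D_i$. By \cite[\S\S4.6--4.7]{NP} the vertical index is
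\begin{equation}\label{eq:vi}
\vi_j=\alpha_j+m_i+m_{\sigma(i)}\ \mbox{ if $j$ is untwisted,}\qquad \vi_j=\alpha_j+m_i\ \mbox{ if $j$ is twisted.}
\end{equation}
Let $\beta(\tau)$ be a normalization of $D_i$, let $J=\partial_s\Phi\times\partial_t\Phi$ (the complex bilinear cross product), and set
\[
\theta_j=\ord\big(J(\beta)\times J(\iota\beta)\big)-\ord(\Phi\circ\beta)'.
\]
The two vectors here are parallel, so $\theta_j$ can be read from any one non--zero coordinate.

\begin{cor}\label{cor:vi}
Let $\mu$ denote the Milnor number. Then
\[
\mu(D_{\sigma(i)})-\sum_{k\neq i}D_i\cdot D_k-\theta_j=
\begin{cases}\vi_j&\mbox{if $i\neq\sigma(i)$,}\\ 2\,\vi_j&\mbox{if $i=\sigma(i)$.}\end{cases}
\]
\end{cor}

\begin{proof}
Let $\kappa_i$ be the order of the Jacobian determinant of $\pi$ along $E_{v(i)}$. If $r$ runs over the multiplicities of the strict transforms of $D_i$ at the centres of the blow--ups, then $\kappa_i=\sum r$ and $m_i=\sum r^2$. Hence $m_i-\kappa_i=\mu(D_i)$. Up to a unit, the residue form on $\C^2$ is $ds\wedge dt$ divided by the equation of $D$. Therefore
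\[
a_j+1=\mu(D_i)+\textstyle\sum_{k\neq i}D_i\cdot D_k.
\]
Up to units, $\gamma'\times w=\tau^{\kappa_i}J(\beta)$ and $\gamma'\times w^*=\tau^{\kappa_{\sigma(i)}}J(\iota\beta)$. The identity $(\gamma'\times w)\times(\gamma'\times w^*)=\Delta\gamma'$ gives $\ord\Delta=\kappa_i+\kappa_{\sigma(i)}+\theta_j$. Now substitute into Proposition \ref{pr:det} and (\ref{eq:vi}).
\end{proof}

\section{The uniqueness of the plumbing graph}

From now on the resolution is minimal. In this section $\bar X$ is arbitrary.

\subsection{Legs and nodes}
A \emph{leg} is a maximal chain of rational vertices of valency at most two which starts at a vertex of valency one. Its determinant $d$ is the absolute value of the determinant of its intersection matrix. For a vertex $v$ of $\Gamma$ which is not on a leg put
\[
\chi_v=2g_v-2+\val_v-\textstyle\sum 1/d,
\]
where the sum runs over the legs adjacent to $v$. These legs have $d\geq2$ by minimality. At least one edge at $v$ does not lead to a leg, because the component of $v$ has an arrowhead. It follows that $\chi_v\geq0$, with equality exactly for the forks and for the rational vertices of valency two. We call $v$ a \emph{node} if $\chi_v>0$.

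\begin{lemma}\label{lem:dich}
If $X$ is not semi--log canonical, then every component of $\Gamma$ contains a node, and for all $j$ one has $a_j\geq1$ and $\alpha_j\leq-2$.
\end{lemma}

\begin{proof}
We use the Zariski decomposition, as in \cite{Wah}. Consider one component of $\Gamma$. If one of its legs supports an arrowhead, then this leg is the whole component. In this case $A\cdot E_v\geq0$ by (\ref{eq:adj}), so all $a_v\leq0$ on it.

Otherwise let $B\geq0$ be the rational cycle supported on the legs with $B\cdot E_v=\val_v-2$ for each $v$ on a leg. Its coefficient at the inner end of a leg is $1/d$. By (\ref{eq:adj}), the number $(A+B)\cdot E_v$ is $0$ on the legs and $-\chi_v$ elsewhere. If the component has no node, then $A=-B\leq0$ on it. If it has a node, then all coefficients of $A+B$ are positive, so $a_{v(i)}\geq1$ for each of its arrowheads.

Since $a_{v(i)}=a_{v(\sigma(i))}$ and $\hG$ is connected, either every component has a node or none has. In the second case $X$ is semi--log canonical. In the first case $a_j\geq1$, and $n_j\geq4$ by Proposition \ref{pr:det} and (\ref{eq:w0}).
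\end{proof}

\subsection{The semi--log canonical germs}
The non--normal semi--log canonical surface germs in $\C^3$ are, up to isomorphism, $xy=0$, the cross--cap $x^2y=z^2$, and the degenerate cusps
\[
xyz+x^p+y^q=0,\qquad p,q\in\{2,3,\dots,\infty\},\quad(p,q)\neq(2,2),
\]
where a term with exponent $\infty$ is omitted; see \cite[Theorem 4.21]{KSB} and \cite{LR}.

\begin{lemma}\label{lem:slc}
For these germs the groups $\pi_1(\partial F)$ are solvable. Two of the germs with isomorphic groups are isomorphic.
\end{lemma}

\begin{proof}
For the first two germs the groups are $\Z$ and $\Z/4$, cf. \cite[\S6.1]{NP}. The other equations are weighted homogeneous with positive weights, so $\partial F$ is the link at infinity of $\{xyz+x^p+y^q=1\}$. Set $\bar p=p$ for $p$ finite and $\bar\infty=0$. The projection to $(x,y)$ identifies this surface with $\mathbb P^2$ blown up at $\bar p+\bar q$ points of the two axes, minus the strict transforms of the axes and of the line at infinity. Hence $-\partial F$ is plumbed along a triangle with Euler numbers $1$, $1-\bar p$, $1-\bar q$. It is a torus bundle, and
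\[
H_1(\partial F,\Z)=\Z\oplus\Z/\bar p\oplus\Z/\bar q.
\]
If the rank of this group is at least two, then it determines $\{p,q\}$.

Otherwise $p$ and $q$ are finite, $H_1$ gives $pq$, and $\pi_1$ gives the monodromy up to inversion and conjugation in $GL_2(\Z)$. After blowing down the vertex with Euler number $1$, we see that up to sign the monodromy is
\[
\begin{pmatrix}p&-1\\1&0\end{pmatrix}\begin{pmatrix}q&-1\\1&0\end{pmatrix}\sim P^{p-2}QP^{q-2}Q,
\qquad P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad Q=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The length $p+q-2$ of this positive word is the translation length on the Farey tree, so it is also determined. The numbers $pq$ and $p+q$ give $\{p,q\}$.
\end{proof}

\subsection{The JSJ decomposition of $\partial F$}
In this subsection and the next one $X$ is not semi--log canonical. The nodes of $\Gamma$ and the forks of $\hG$ will be called \emph{principal} vertices. By minimality and Lemma \ref{lem:dich}, every other vertex of $\hG$ is rational, of valency at most two, and has Euler number at most $-2$. It lies either on a leg, or on a \emph{string} joining two principal vertices. A string may be a single edge, and its two ends may coincide.

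Since every component of $\Gamma$ has a node, a string contains at most one new vertex, and at least one of its ends is a node. If it contains an untwisted new vertex, then both ends are nodes. The forks of $\Gamma$ have Euler number at most $-2$, by negative definiteness.

\begin{prop}\label{pr:jsj}
The manifold $\partial F$ is Haken, and its group contains a free group of rank two. Its JSJ pieces correspond to the principal vertices, and its JSJ tori to the strings. The oriented manifold $\partial F$ determines $\hG$ up to isomorphism.
\end{prop}

\begin{proof}
Cut $\partial F$ along one torus for each string; there is at least one string. A node $v$ with its legs gives a Seifert manifold with boundary, whose base orbifold has Euler characteristic $-\chi_v<0$. Its fibration is unique up to isotopy. A fork gives $Y$. All pieces are irreducible with incompressible boundary, and this proves the first sentence.

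Disjoint incompressible tori which cut an irreducible manifold into Seifert pieces, none of them a thickened torus, are the JSJ tori provided that no fibrations of adjacent pieces have the same fibre on a common torus \cite[\S1.6]{AFW}. We check this condition. Consider a string with interior Euler numbers $-b_1,\dots,-b_k$, where $b_r\geq2$. Let $h_0,h_1,\dots,h_{k+1}$ be the fibres along it, including the two ends, with signs chosen so that the edges are positive. By (\ref{eq:chain}),
\begin{equation}\label{eq:string}
h_{k+1}=d\,h_1-q\,h_0,\qquad 0\leq q<d,
\end{equation}
where $d/q=b_1-1/(b_2-\cdots-1/b_k)$, and $(d,q)=(1,0)$ if $k=0$. As $\{h_0,h_1\}$ is a basis, $h_{k+1}\neq\pm h_0$. If the string starts at a fork with Euler number $e$, then $h_0=c$, and (\ref{eq:fork}) gives
\[
h_{k+1}=\pm d\,m-\big(d(e+1)+q\big)c.
\]
For $e\leq-2$ the bracket is negative. For $e=-1$ the string contains a new vertex, so $q>0$ and the bracket is positive. Hence $h_{k+1}\neq\pm m$ as well.

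The graph is now recovered as in Neumann's normal form theorem \cite{Ne}. Each JSJ piece has a unique fibration with orientable base; orient its fibres arbitrarily. The base gives the genus, and the singular fibres give the legs. On a JSJ torus we know $h_0$, $\pm h_{k+1}$ and the intersection form. The sign of the intersection number of the two oriented fibres is the product of the edge signs of the string. The relation (\ref{eq:string}) then determines $d$, $q$ and $h_1$, and $d/q$ determines $b_1,\dots,b_k$. Finally, the classes $h_1$ on the boundary tori of a piece, together with its legs, determine its Euler number.
\end{proof}

\subsection{The orientation}
Let $v$ be a node. Fill each boundary torus of its piece along the fibre of the adjacent piece; if the adjacent piece is $Y$, use the fibre $m$. The result is a closed Seifert manifold. Let $\mathfrak e_v$ be its orbifold Euler number. The numbers $\mathfrak e_v$ depend only on the oriented manifold $\partial F$, and they change sign with the orientation.

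\begin{prop}\label{pr:or}
One has $\mathfrak e_v<0$ for every node $v$.
\end{prop}

\begin{proof}
Let $g$ be the derivative of $f$ along a generic constant vector $\lambda$. Then $g\circ\Psi$ vanishes on $E\cup\tD$, and
\[
\partial_u(g\circ\Psi)(\tau,0)=(\Hess f)_{\gamma(\tau)}(w,\lambda).
\]
By genericity, the order of this function is the order of the covector $(\Hess f)_{\gamma(\tau)}(w,\cdot)$. This is at most $n_j-1$, since $w^*(0)=0$. So $g\circ\Psi$ vanishes simply along each $\tD_i$, and its multiplicities $r_x>0$ along the curves $E_x$ satisfy
\begin{equation}\label{eq:r}
r_{v(i)}\leq n_j-1,\qquad \Big(\sum_xr_xE_x+\tD\Big)\cdot E_y\leq0\ \mbox{ for all vertices $y$ of $\Gamma$.}
\end{equation}

The filled manifold has a star--shaped graph. It consists of $v$, the legs of $v$, and one branch for each end at $v$ of a string. The branch is a copy of the interior of the string, with one change if the string leads to a fork with Euler number $e$. Namely, by (\ref{eq:fork}), for $e\leq-2$ we append the fork as a single vertex with Euler number $e+1$, and for $e=-1$ we delete the last vertex, which is the twisted new one.

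Define a positive cycle $Z$ on this graph. If a branch contains a new vertex, this vertex and all later ones get coefficient $1$. Every other vertex $x$ gets coefficient $r_x$. We claim that $Z$ has non--positive product with every vertex. At a new vertex the product is at most $-n_j+r_{v(i)}+1\leq0$. At the later vertices it is non--positive because their Euler numbers are at most $-2$. At an appended fork $x$ it follows from (\ref{eq:r}), because the two $(-2)$--neighbours of valency one have multiplicity at least $r_x/2$, again by (\ref{eq:r}). At the remaining vertices it follows directly from (\ref{eq:r}).

The component of $v$ in $\Gamma$ has an arrowhead, so some string at $v$ does not lead to a fork of $\Gamma$. At the last vertex of its branch (at $v$, if the branch is empty) one positive term of the above estimates is missing, so the product is negative. A connected graph with positive edges which carries such a cycle is negative definite. For a star--shaped graph this implies $\mathfrak e_v<0$.
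\end{proof}

\begin{thm}\label{th:unique}
Let $X$ and $X'$ have transversal type $A_1$, and assume that $\pi_1(\partial F)\cong\pi_1(\partial F')$. Then the minimal graphs $\hG$ and $\hG'$ are isomorphic. In particular, $\partial F$ and $\partial F'$ are diffeomorphic as oriented manifolds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:slc} and Proposition \ref{pr:jsj}, the group is solvable exactly for the semi--log canonical germs, and in that case $X\cong X'$. Otherwise both manifolds are closed and Haken, so they are diffeomorphic by Waldhausen's theorem \cite{Wal}. By Proposition \ref{pr:or} no diffeomorphism between them reverses the orientation. Now apply Proposition \ref{pr:jsj}.
\end{proof}

\section{The double point data}

\subsection{The recognition of the new vertices}\label{ss:rec}
The double point data can be read from $\hG$ once we know which vertices are new. Assume that $X$ and $X'$ are not semi--log canonical, and identify $\hG$ with $\hG'$ by an isomorphism. The twisted new vertices are the same for both germs: they are the neighbours of valency two of the forks with Euler number $-1$. Let $\cN$ and $\cN'$ be the sets of untwisted new vertices of $X$ and $X'$. The data of $X'$ are determined by the subset $\cN'$ of the vertices. So $\pi_1(\partial F)$ always allows only finitely many double point data.

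The signs alone do not locate $\cN$, since a negative edge can be moved around a cycle. The next proposition uses Proposition \ref{pr:det} to show that a new vertex is too negative to be blown down.

\begin{prop}\label{pr:step1}
If $\bar X$ is smooth, then $\cN'\subset\cN$.
\end{prop}

\begin{proof}
The map $\pi$ is a sequence of point blow--ups, and this orders the vertices of $\Gamma$. Suppose that $\cN'\setminus\cN$ is not empty. Its elements are vertices of $\Gamma$; let $x$ be the last one. For $X'$ it is the new vertex of some $j=\{i,\sigma'(i)\}$, and its Euler number is $-n$, where $n=n'_j$. Let $W$ be the set of vertices of $\Gamma$ created after $x$. By the choice of $x$, they are vertices of $\Gamma'$ too.

In $\tX$ contract the curves of $W$ in the reverse order of their creation. The image of $E_x$ stays smooth, and at the end it is a $(-1)$--curve. So each contracted curve meets the current image of $E_x$ with intersection number $0$ or $1$, and the value $1$ occurs exactly $n-1$ times.

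In $\tX'$ the curves of $W$ are smooth and rational, with the same intersection matrix. Under a contraction, intersection numbers and canonical degrees change by purely numerical rules. Hence these curves can be contracted in the same order, and we get a smooth surface $X''$. The map $\Psi'$ descends to a holomorphic map $\Psi'':X''\to\C^3$. The divisor $\tD'_i+\tD'_{\sigma'(i)}$ has the same intersection numbers with the curves of $W$ as $E_x$ has in $\tX$, and this remains true after each contraction. Consequently the images of the two discs stay smooth. If $r$ and $r^*$ are the numbers of contractions which meet the first and the second disc, then $r+r^*=n-1$.

Choose coordinates $(\tau,u_0)$ on $X''$ in which the image of $\tD'_i$ is $\{u_0=0\}$. After the $r$ blow--ups on its successive strict transforms we have coordinates $(\tau,u)$ on $\tX'$ with $u_0=\tau^ru$. In them $w=\tau^r\partial_{u_0}\Psi''(\tau,0)$ is divisible by $\tau^r$. In the same way $w^*$ is divisible by $\tau^{r^*}$. By \ref{ss:hess} these coordinates may be used to compute $\ord\Delta$ for $X'$. So $\ord\Delta\geq n-1$, and Proposition \ref{pr:det} gives
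\[
n=a'_j+1+\ord\Delta\geq a'_j+n.
\]
This contradicts $a'_j\geq1$ (Lemma \ref{lem:dich}).
\end{proof}

\begin{prop}\label{pr:step2}
If $\cN'\subset\cN$, then $\cN'=\cN$.
\end{prop}

\begin{proof}
Suppose that $S=\cN\setminus\cN'$ is not empty. The sign of a cycle of $\hG$ is given by the parity of the number of its vertices in $\cN$, and also by the parity of the number in $\cN'$. So every cycle meets $S$ in an even number of vertices. Therefore the components of $\hG\setminus S$ can be coloured by $1$ and $2$ so that the two neighbours of each vertex of $S$ have different colours. This colours the irreducible components of $X$, and gives a factorization $f=f_1f_2$. The branches of $\{f_1=f_2=0\}$ are the curves $\Sigma_j$ whose new vertex lies in $S$.

The vertices of $\Gamma'$ are those of $\Gamma$ and those of $S$. Define a cycle $Z$ on $\Gamma'$ as follows. At a vertex $v$ of $\Gamma$ of colour $1$ (resp. $2$) its coefficient $z_v$ is the multiplicity of $f_2\circ\Psi$ (resp. $f_1\circ\Psi$) along $E_v$. On $S$ the coefficients are $1$.

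On the components of $\tX$ of colour $1$, the non--exceptional part of ${\rm div}(f_2\circ\Psi)$ is the reduced sum of the discs $\tD_i$ belonging to $S$. The same holds with the colours exchanged. Hence $Z$ is orthogonal, in $\Gamma'$, to all vertices of $\Gamma$. Next, let $j=\{i,\sigma(i)\}$ belong to $S$, with $v(i)$ of colour $1$. Then $b=df_2(w)\cdot df_1(w^*)$, so $n_j=z_{v(i)}+z_{v(\sigma(i))}$. Hence $Z$ is also orthogonal to the vertices of $S$. This contradicts the negative definiteness of $\Gamma'$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{th:main}
Let $X$ and $X'$ be surface germs in $\C^3$ of transversal type $A_1$, and assume that the normalization of $X$ is smooth. The following are equivalent.

(a) The groups $\pi_1(\partial F)$ and $\pi_1(\partial F')$ are isomorphic.

(b) The oriented manifolds $\partial F$ and $\partial F'$ are diffeomorphic.

(c) The double point data of $X$ and $X'$ are isomorphic.

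\noindent If they hold, then the normalization of $X'$ is smooth too, with the same number of components.
\end{thm}

\begin{proof}
By Theorem \ref{th:graph}, (c) implies (b), which implies (a). Assume (a). If the group is solvable, then $X\cong X'$ by Lemma \ref{lem:slc} and Proposition \ref{pr:jsj}. Otherwise Theorem \ref{th:unique} gives an isomorphism $\hG\cong\hG'$. By Propositions \ref{pr:step1} and \ref{pr:step2} it preserves the new vertices, and (c) follows. Finally, $\Gamma'\cong\Gamma$ can be blown down completely, so $\bar X'$ is smooth.
\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be the image of a finitely determined germ $\Phi$, and let $X'$ have transversal type $A_1$. Then $\pi_1(\partial F)\cong\pi_1(\partial F')$ if and only if $X'$ is the image of a finitely determined germ $\Phi'$ and there is an embedded topological equivalence of the double point curves which preserves the pairing and the vertical indices. In this case $C(\Phi)-3T(\Phi)=C(\Phi')-3T(\Phi')$.
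\end{cor}

\begin{proof}
The graph $\Gamma$ is equivalent to the embedded topological type of $D$, and by (\ref{eq:vi}) it allows us to pass between $\alpha_j$ and $\vi_j$. The last claim follows from the formula of \cite{PT} quoted in the introduction.
\end{proof}

\section{Examples}

\subsection{The family $H_k$}
Let $\Phi=(s,st+t^{3k-1},t^3)$. The curve $D$ has two smooth branches, parametrized by $t$, with $D_1\cdot D_2=3k-2$. The involution exchanges them and multiplies $t$ by a primitive cube root of unity. We have $J=(3t^3,-3t^2,s+(3k-1)t^{3k-2})$, and the third coordinates give $\theta=5-2=3$. Corollary \ref{cor:vi} yields $\vi=-3k-1$, the value found in \cite[\S6]{NP}.

\subsection{Paired branches on different vertices}
It is remarked in \cite{NP} that $v(i)=v(\sigma(i))$ in all the cases analyzed there. This is not true in general. For
\[
\Phi=\big(s,\ t^2,\ t((t^2-s^2)^2-s^5)\big)
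\]
the curve $D$ consists of two transversal ordinary cusps, exchanged by $t\mapsto-t$. Here $\theta=10$, so $\vi=2-4-10=-12$ and $\alpha=-24$. The graph $\hG$ is a cycle of negative sign with Euler numbers $-1,-5,-1,-24$, with one $(-2)$--vertex attached to each $(-1)$--vertex. The signs would allow either $-5$ or $-24$ to be the new vertex. Proposition \ref{pr:step1} excludes the first choice.

\subsection{Different germs with the same $\partial F$}
Let $k_1<k_2<k_3$ be pairwise coprime positive integers. On the plane $\{s_1+s_2+s_3=0\}$ consider
\[
\Phi_{k_1,k_2,k_3}=(s_1^{k_1},s_2^{k_2},s_3^{k_3}).
\]
These are reflection maps in the sense of Pe\~nafort Sanchis, and their finite determinacy is due to him \cite{Pe}. We verify it while computing the double point data.

Two distinct points with the same image have the form $(s_1,s_2,s_3)$ and $(\zeta_1s_1,\zeta_2s_2,\zeta_3s_3)$, with $\zeta_r^{k_r}=1$. If two of the $\zeta_r$ were equal, both would be $1$ and the points would coincide. So the $\zeta_r$ are distinct, and
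\[
(s_1:s_2:s_3)=(\zeta_2-\zeta_3:\zeta_3-\zeta_1:\zeta_1-\zeta_2).
\]
There are $l=k_1k_2k_3-k_1-k_2-k_3+2$ such triples of roots, and each gives a line of double points. Off the origin the map is an immersion. At a double value the two sheets are images of distinct planes under a local biholomorphism of $(\C^*)^3$, so they are transversal. There are no triple values. Indeed, three preimages would give three congruent triangles with sides $s_1,s_2,s_3$, two of them would differ by a rotation, and this would force $\zeta_1=\zeta_2=\zeta_3$.

Hence the germ is finitely determined, and $D$ consists of $l$ distinct lines. The pairing inverts the triple of roots, so it has no fixed point. The graph $\Gamma$ is a single $(-1)$--vertex with $l$ arrowheads, and $a_j=l-2$. By homogeneity $\ord\Delta=k_1+k_2+k_3-1$. Proposition \ref{pr:det} gives $\alpha_j=-k_1k_2k_3$ for all $j$. Thus $\partial F$ depends only on the sum and the product of the exponents.

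\begin{prop}
Let $k\equiv1\pmod 6$ and $k\geq7$. The finitely determined germs $\Phi_{1,\,3k,\,4k-2}$ and $\Phi_{2,\,k,\,6k-3}$ have the same oriented $\partial F$. They differ in their corank, in the multiplicity of the image, and in $C$, $T$ and $\chi(F)$. They are not topologically equivalent.
\end{prop}

\begin{proof}
Both triples are pairwise coprime, with sum $7k-1$ and product $6k(2k-1)$. The coranks are $1$ and $2$. The multiplicity of the image is $k_1k_2$, that is, $3k$ and $2k$. The number $C$ is the codimension of the ideal of $2\times2$ minors of the Jacobian matrix, which is $\sum_{r<r'}(k_r-1)(k_{r'}-1)$. Its two values differ by $2(k-1)(3k-2)$. The two germs have the same $\mu(D)$, and the same $C-3T$ by Corollary \ref{cor:main}. So they have different $T$, and different $\chi(F)=\mu(D)+2C-3T$. This formula and the topological invariance of $C$ are proved in \cite{dBPS}.
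\end{proof}

For $k=7$ the exponents are $(1,21,26)$ and $(2,7,39)$. The common graph is a $(-1)$--vertex with $250$ cycles of length two attached, each of negative sign and passing through a $(-546)$--vertex.

\subsection{The role of the hypotheses}\label{ss:hyp}
Theorem \ref{th:main} fails if the transversal types are unrestricted. The cylinders $x^2+y^5=0$ and $x^3+y^3=0$ in $\C^3$ have smooth normalizations, with one and three components respectively. In both cases $F$ is the product of a disc and a connected surface with boundary of first Betti number $4$. So in both cases $\partial F$ is the connected sum of four copies of $S^1\times S^2$.

Proposition \ref{pr:step1} fails for singular normalizations. Let $f=z(x^2+y^3+z^7)$. Then $\hG$ is a chain with Euler numbers $-1,-7,-7,-1$, with a $(-2)$--vertex and a $(-3)$--vertex attached to each end. One $(-7)$--vertex is new, with $n_j=6+1$ as in the proof of Proposition \ref{pr:step2}. The other one belongs to the resolution of $x^2+y^3+z^7=0$. The reflection of the graph exchanges them. The two choices give isomorphic data, so this example does not decide whether (a) and (c) of Theorem \ref{th:main} are equivalent for arbitrary normalizations.

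\end{document}
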